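\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib}
\usepackage[margin=1.1in]{geometry}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\id}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\bp}{\mathbf p}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\laweq}{\overset{\rm d}{=}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{Balanced methods of merging p-values\\ beyond generalized means and order statistics}
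\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A method of merging p-values is independence-comonotonicity balanced (IC-balanced) if its null distribution is the same for independent and for identical p-values. Chen, Liu, Tan and Wang proved that this property singles out the Cauchy combination method among generalized means, and the Simes method among minima of scaled order statistics. We extend both characterizations. Among Bajraktarevi\'c means, which have two generating functions instead of one, exactly two methods are IC-balanced: the Cauchy combination method and a new trigonometric one. The Simes method is characterized without assuming any functional form. Among all replication-invariant IC-balanced methods, it is the only homogeneous one, and the only one valid under positive dependence. For a fixed number of p-values, exactness under two independent blocks of identical p-values can replace replication invariance, while IC-balance alone is not enough. Finally, we characterize the deviation means that are exact under all block structures. They form an infinite-dimensional family, so no finite list of balanced methods exists in general.
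\end{abstract}

\section{Introduction}

When several p-values are merged into one, the correct critical value depends on their joint distribution, which is rarely known. Two popular methods, those of \cite{S86} and \cite{LX20}, have the same critical value for independent p-values as for identical ones. \cite{CLTW} named this property \emph{independence-comonotonicity balance} (IC-balance), and proposed it as a necessary condition for insensitivity to positive dependence.

Their main result (Theorem 1 in that paper) concerns the two classes
\begin{equation}\label{eq:old}
M_{\phi,K}(\bp)=\phi^{-1}\left(\frac1K\sum_{i=1}^K\phi(p_i)\right)
\quad\text{and}\quad
S_{\alpha,K}(\bp)=\min_{1\le i\le K}\frac{p_{(i)}}{\alpha_i}.
\end{equation}
It says that $M_{\phi,K}$ is IC-balanced for all $K$ only if it is the Cauchy combining function, and that $S_{\alpha,K}$ is IC-balanced only if it is a multiple of the Simes function. By an older theorem of \cite{RR70}, two suitable values of $K$ suffice in the first statement. Both proofs rely on the explicit formulas in \eqref{eq:old}, and they leave open whether the two methods remain special outside these classes.

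Later characterizations use other criteria. \cite{VWW22} showed that the Simes function is the minimum of all symmetric merging functions that are valid under arbitrary dependence. \cite{CGSS25} showed that weighted harmonic means are the only homogeneous heavy-tailed combinations that are asymptotically calibrated under all multivariate regularly varying models; see also \cite{GMWW25}. That calibration holds as the significance level tends to $0$, whereas balance is an exact property at every level. We know of no earlier characterization of IC-balance beyond \eqref{eq:old}.

This paper studies balance in much larger classes, which are introduced in Sections \ref{s2} and \ref{s3}. Section \ref{s4} contains the main result, Theorem \ref{th:1}. If each p-value in $M_{\phi,K}$ may carry a weight that depends on its value, then exactly one new IC-balanced method appears. For the Simes method, the form $S_{\alpha,K}$ can be dropped, provided that the method depends only on the empirical distribution of the p-values. Section \ref{s5} treats p-values that come in independent blocks of identical copies. There we characterize the weighted Simes functions for each fixed $K$, without assuming symmetry or continuity, and we find all block-balanced deviation means. Section \ref{s6} lists what remains open. All proofs are in the supplementary material.

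We end the section with some notation. Throughout, $U,V_1,V_2,\dots$ are independent standard uniform random variables, $\bV=(V_1,\dots,V_K)$ and $[K]=\{1,\dots,K\}$. The ordered components of $\bp=(p_1,\dots,p_K)$ are $p_{(1)}\le\dots\le p_{(K)}$. We write $\laweq$ for equality in law and $\cC$ for the standard Cauchy distribution function. Monotonicity is weak unless we say otherwise.

\section{Merging methods and balance}\label{s2}

A \emph{combining function} is an increasing Borel function $F:(0,1)^K\to[0,\infty)$. We use the open cube because balance says nothing about boundary values. The function $F$ is \emph{normalized} if $F(u,\dots,u)=u$ for all $u$, in which case $p_{(1)}\le F(\bp)\le p_{(K)}$. If $F$ is continuous and strictly increasing along the diagonal, it can be normalized without changing the tests it defines. It is \emph{homogeneous} if $F(\lambda\bp)=\lambda F(\bp)$ for all $\lambda\in(0,1]$.

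For a partition $\cB=\{B_1,\dots,B_n\}$ of $[K]$, let $\bV^{\cB}$ be the random vector whose $i$-th component is $V_j$ for $i\in B_j$. The finest partition gives independence, and the coarsest gives comonotonicity.

\begin{definition}
A normalized combining function $F$ is \emph{exact for} $\cB$ if $F(\bV^{\cB})\laweq U$. It is \emph{IC-balanced} if $F(\bV)\laweq U$, and \emph{block-balanced} if it is exact for every partition of $[K]$.
\end{definition}

\begin{definition}
A family $(F_K)_{K\in\N}$ of symmetric combining functions is \emph{replication-invariant} if $F_{mK}(\bp,\dots,\bp)=F_K(\bp)$ for all $m,K\in\N$ and $\bp\in(0,1)^K$.
\end{definition}

We use two standard notions of positive dependence for a vector $\bU=(U_1,\dots,U_K)$ with standard uniform components. It is MTP$_2$ if it has a density $f$ with $f(\mathbf x\vee\mathbf y)f(\mathbf x\wedge\mathbf y)\ge f(\mathbf x)f(\mathbf y)$ for all $\mathbf x,\mathbf y$. It is PRDS if $\p(\bU\in D\mid U_i=t)$ is increasing in $t$ for each $i$ and each increasing Borel set $D$. The first property implies the second \citep{BY01}. We call $F$ \emph{valid} under MTP$_2$ (or PRDS) if $\p(F(\bU)\le\epsilon)\le\epsilon$ for all such $\bU$ and all $\epsilon\in(0,1)$.

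\section{Combining functions}\label{s3}

\subsection{Bajraktarevi\'c means and deviation means}

Let $\phi:(0,1)\to\R$ be continuous and strictly monotone, and let $w:(0,1)\to(0,\infty)$ be continuous. The mean of \cite{B58} is
$$
M_{\phi,w,K}(\bp)=\phi^{-1}\left(\frac{\sum_{i=1}^Kw(p_i)\phi(p_i)}{\sum_{i=1}^Kw(p_i)}\right).
$$
It is a combining function whenever it is increasing. A constant $w$ gives $M_{\phi,K}$, and the further choice $\phi=\cC^{-1}$ gives the Cauchy combining function $M_{\cC,K}$. The choice $\phi(p)=\tan^2(\pi p/2)$ and $w(p)=\csc^2(\pi p/2)$ gives the combining function
\begin{equation}\label{eq:levy}
L_K(\bp)=\frac2\pi\arctan\sqrt{\frac{\sum_{i=1}^K\sec^2(\pi p_i/2)}{\sum_{i=1}^K\csc^2(\pi p_i/2)}}.
\end{equation}
We call $L_K$ the \emph{L\'evy combining function}, since its balance comes from the stability of the L\'evy distribution.

A still larger class consists of the deviation means of \cite{D72}. By a \emph{score} we mean a continuous function $\psi:(0,1)^2\to\R$ which is strictly decreasing in its first argument, strictly increasing in its second, and zero on the diagonal. The \emph{deviation mean} $M_{\psi,K}(\bp)$ is the unique solution $\epsilon$ of
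$$
\sum_{i=1}^K\psi(p_i,\epsilon)=0.
$$
Bajraktarevi\'c means correspond to $\psi(p,\epsilon)=w(p)(\phi(\epsilon)-\phi(p))$. All these families are normalized and replication-invariant.

\subsection{The Simes and the weighted Simes methods}

The Simes functions $S_K(\bp)=\min_iKp_{(i)}/i$ are normalized, homogeneous and replication-invariant. For a probability vector $\omega=(\omega_1,\dots,\omega_K)$, the weighted Simes function of \cite{BH97} is
$$
S^\omega(\bp)=\min_{\emptyset\ne B\subseteq[K]}\frac{\max_{i\in B}p_i}{\sum_{i\in B}\omega_i},
$$
where $x/0=\infty$. Equal weights give $S_K$. Each $S^\omega$ is block-balanced and valid under PRDS. These facts are essentially known \citep{T67,Sa98,BY01,BR08}, and we recall the arguments in Section \ref{sec:aux}.

\section{Independence-comonotonicity balance}\label{s4}

In the main result, balance is required only for $K$ in a set $\cK\subseteq\N$. The choice $\cK=\N$ is allowed in both parts.

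\begin{theorem}\label{th:1}
\begin{enumerate}[(i)]
\item Suppose that $\sum_{K\in\cK}1/K=\infty$. Then $M_{\phi,w,K}$ is an IC-balanced combining function for all $K\in\cK$ if and only if either $M_{\phi,w,K}=M_{\cC,K}$ for all $K$, or $M_{\phi,w,K}=L_K$ for all $K$. Both solutions are block-balanced.
\item Suppose that $\cK$ is infinite. Let $(F_K)_{K\in\N}$ be any replication-invariant family of normalized combining functions that is IC-balanced for $K\in\cK$. The following are equivalent:
\begin{enumerate}[(a)]
\item every $F_K$ is homogeneous;
\item every $F_K$ is valid under MTP$_2$;
\item every $F_K$ is valid under PRDS;
\item $F_K=S_K$ for every $K$.
\end{enumerate}
\end{enumerate}
\end{theorem}

For constant $w$ and $\cK=\N$, part (i) reduces to Theorem 1 (i) of \cite{CLTW}. No differentiability or tail condition is imposed on $\phi$ or $w$. The new solution is isolated: in the proof, the tails leave one candidate curve $p\mapsto(w(p),w(p)\phi(p))$ for each stable index in $(0,1)$, up to normalization, and only the index $1/2$ survives.

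\begin{remark}
The proof of (ii) shows that every normalized replication-invariant family that is valid under MTP$_2$ satisfies $F_K\ge S_K$, whether it is balanced or not. The Simes method is therefore uniformly most powerful among such families. The argument is related to that of \citet[Theorem 3.1]{VWW22}, where the same bound is derived from validity under arbitrary dependence.
\end{remark}

Replication invariance is not assumed in Theorem 1 (ii) of \cite{CLTW}, so we next examine what IC-balance gives for a single $K$. Call a normalized homogeneous combining function $F$ \emph{censored} if, for each $\epsilon$, moving a component of $\bp$ within $(\epsilon,1)$ does not affect whether $F(\bp)\le\epsilon$. For such $F$, put
$$
r_n=\p\big(F(\bV)\le\epsilon\mid\text{exactly $n$ of $V_1,\dots,V_K$ are at most $\epsilon$}\big).
$$

\begin{proposition}\label{pr:1}
For a censored combining function $F$, the numbers $r_n$ do not depend on $\epsilon$, and $F$ is IC-balanced if and only if $r_n=n/K$ for all $n\in[K]$.
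\end{proposition}

This contains Theorem 1 (ii) of \cite{CLTW}. Indeed, after normalization we may take $\alpha_1\le\dots\le\alpha_K=1$, and then $S_{\alpha,K}$ is censored. Its $r_n$ depends only on $\alpha_1,\dots,\alpha_n$ and is strictly increasing in $\alpha_n\in[\alpha_{n-1},1]$, where $\alpha_0=0$. Hence $\alpha_n=n/K$ is the only solution. Outside the class $S_{\alpha,K}$, the same equations have other solutions.

\begin{example}\label{ex:1}
Let $d_n=1-(1-n/K)^{1/n}$, which is increasing in $n$, and define
$$
G_K(\bp)=\min_{n\in[K]}\max\{p_{(1)}/d_n,\ p_{(n)}\}.
$$
If exactly $n\ge1$ p-values are at most $\epsilon$, then $G_K(\bp)\le\epsilon$ means $p_{(1)}\le d_n\epsilon$. Thus $G_K$ is censored with $r_n=1-(1-d_n)^n=n/K$. It is symmetric, continuous, homogeneous and IC-balanced. For $K\ge3$ it differs from $S_K$, because $d_2<2/K$. Moreover, $G_3$ is valid under PRDS (Section \ref{sec:ex}). Hence, without replication invariance, even (a), (b) and (c) together do not imply (d).
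\end{example}

\section{Block balance}\label{s5}

For a fixed $K$, the gap shown by Example \ref{ex:1} is closed by the simplest structures between independence and comonotonicity, namely those with two blocks.

\begin{theorem}\label{th:2}
Fix $K\ge2$, and let $F$ be a normalized combining function that is exact for every partition of $[K]$ into two blocks.
\begin{enumerate}[(i)]
\item $F$ is homogeneous and IC-balanced if and only if $F=S^\omega$ for some probability vector $\omega$.
\item $F$ is valid under MTP$_2$ (equivalently, under PRDS) if and only if for each $\epsilon\in(0,1)$ there is a probability vector $\omega=\omega(\epsilon)$ such that
\begin{equation}\label{eq:sand}
\{S^\omega<\epsilon\}\subseteq\{F\le\epsilon\}\subseteq\{S^\omega\le\epsilon\}.
\end{equation}
\end{enumerate}
If $F$ is symmetric, then $F=S_K$ in either case.
\end{theorem}

Thus, for every $K\ge2$, the Simes function is the only symmetric block-balanced combining function that is valid under positive dependence. In particular, $M_{\cC,K}$ and $L_K$ are not valid under MTP$_2$. For $K=2$, the assumption of Theorem \ref{th:2} is just IC-balance.

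In view of Theorem \ref{th:1}, one might hope that the list of balanced methods stays finite without homogeneity or validity, at least under block balance and replication invariance together. The next result disproves this and describes all solutions among deviation means. For a random variable $Y$ and $\epsilon\in(0,1)$, consider the identity
\begin{equation}\label{eq:mellin}
\sinh(\pi(1-\epsilon)t)\,\E\big[|Y|^{\ii t}\id_{\{Y>0\}}\big]=\sinh(\pi\epsilon t)\,\E\big[|Y|^{\ii t}\id_{\{Y<0\}}\big],\qquad t\in\R.
\end{equation}

\begin{theorem}\label{th:3}
\begin{enumerate}[(i)]
\item Let $Y,Y_1,Y_2,\dots$ be iid with no atom in $[0,\infty)$, and let $\epsilon=\p(Y>0)\in(0,1)$. Then \eqref{eq:mellin} holds if and only if
\begin{equation}\label{eq:sign}
\p(k_1Y_1+\dots+k_nY_n>0)=\epsilon\quad\text{for all $n,k_1,\dots,k_n\in\N$}.
\end{equation}
\item $M_{\psi,K}$ is block-balanced for all $K$ if and only if $Y=\psi(U,\epsilon)$ satisfies \eqref{eq:mellin} for every $\epsilon\in(0,1)$.
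\item For a positive random variable $\xi$, let $\psi_\xi(p,\epsilon)$ be the solution $y$ of
$$\E\big[\cC(\cC^{-1}(\epsilon)-y/\xi)\big]=p.$$
Then $\psi_\xi$ is a score, and $M_{\psi_\xi,K}$ is block-balanced for all $K$. Two variables $\xi$ and $\xi'$ give the same family if and only if $\xi\laweq c\,\xi'$ for some $c>0$.
\end{enumerate}
\end{theorem}

For $\epsilon=1/2$, identity \eqref{eq:mellin} says that $Y$ is symmetric; a characterization of symmetry by sign probabilities was given by \cite{B72}. A constant $\xi$ in (iii) gives the Cauchy combination method.

The Cauchy combination method loses power when some p-values are close to $1$. Truncating it removes this defect but gives up exactness; see \cite{GJW23}. At a prescribed level, Theorem \ref{th:3} (i) provides a truncated test that remains exact.

\begin{proposition}\label{pr:2}
Let $\epsilon\in(0,1/2)$. For every $K$ and every partition $\cB$ of $[K]$, the test that rejects when
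$$
\sum_{i:\,p_i<\epsilon}\left(\frac{\sin\big(\pi(\epsilon-p_i)/(1-\epsilon)\big)}{\sin\big(\pi p_i/(1-\epsilon)\big)}\right)^{1-\epsilon}>\#\{i:p_i\ge\epsilon\}
$$
has size exactly $\epsilon$ under $\bV^{\cB}$.
\end{proposition}

If $\epsilon\downarrow0$ with $p_i/\epsilon$ fixed, the $i$-th summand tends to $\epsilon/p_i-1$. The test is thus an exact counterpart of the harmonic mean test of \cite{W19}, with the p-values above $\epsilon$ left out of the sum.

\section{Concluding remarks}\label{s6}

The Simes and the Cauchy combination methods are special in different ways. The Simes method is determined among all combining functions by balance together with homogeneity or validity under positive dependence. The uniqueness of the Cauchy combination method depends on the class: there is one balanced generalized mean, there are two balanced Bajraktarevi\'c means, and there are infinitely many balanced deviation means.

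Two questions are not settled here. First, we do not know whether a finite set such as $\cK=\{2,3\}$ suffices in Theorem \ref{th:1} (i). Some condition on $\cK$ is needed, since the counterexample in the supplement of \cite{CLTW} covers all powers of one integer. Second, we have not classified the deviation means under IC-balance alone. Example \ref{ex:2} in the supplementary material shows that, at a single level, equal weights do not force \eqref{eq:mellin}. We also make no claim about the power of the new methods.

\newpage
\appendix
\numberwithin{equation}{section}
\begin{center}\Large Supplementary Material\end{center}

\section{Proofs of theorems and propositions}

\subsection{Auxiliary results}\label{sec:aux}

Below, $E_1,E_2,\dots$ are iid standard exponential random variables, independent of everything else.

\begin{lemma}\label{lem:lap}
Let $g$ be bounded and continuous on $(0,\infty)^n$. If $\E[g(t_1E_1,\dots,t_nE_n)]=c$ for all $t_1,\dots,t_n>0$, then $g\equiv c$.
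\end{lemma}
\begin{proof}
The Laplace transform of $g-c$ vanishes at every point $(1/t_1,\dots,1/t_n)$.
\end{proof}

\begin{lemma}\label{lem:scale}
Let $F$ be a normalized combining function and $\cB$ a partition of $[K]$. Suppose either that $F$ is homogeneous and exact for $\cB$, or that $F$ is valid under MTP$_2$. Then
\begin{equation}\label{eq:scale}
\p\big(F(\beta\bV^{\cB})\le\epsilon\big)\le\epsilon/\beta,\qquad 0<\epsilon\le\beta\le1.
\end{equation}
\end{lemma}
\begin{proof}
The first case is immediate. In the second, fix $m\in\N$ and let $W_i=(\lfloor mV_i^{\cB}\rfloor+U_i')/m$, where the $U_i'$ are further independent standard uniform variables. The vector $\mathbf W$ has uniform components. Its density is a constant times the indicator of the sublattice
$$\{\mathbf x\in(0,1)^K:\lfloor mx_i\rfloor=\lfloor mx_j\rfloor\text{ whenever $i,j$ are in the same block}\}.$$
Let $\bU$ be distributed as $\beta\mathbf W$ with probability $\beta$, and uniformly on $(\beta,1)^K$ otherwise. Then $\bU$ has standard uniform components. Its density is constant on each of two sublattices, one lying entirely below the other, and is zero elsewhere. Hence $\bU$ is MTP$_2$, and so $\p(F(\beta\mathbf W)\le\epsilon)\le\epsilon/\beta$.

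We have $\mathbf W\le\bV^{\cB}+1/m$ componentwise, and the laws of $\bV^{\cB}+1/m$ and $\bV^{\cB}$ are within $K/m$ in total variation. As $F$ is increasing,
$$\p(F(\beta\bV^{\cB})\le\epsilon)\le\p(F(\beta\mathbf W)\le\epsilon)+K/m.$$
Letting $m\to\infty$ gives \eqref{eq:scale}.
\end{proof}

We also use the following inequality; see \citet[Lemma 3.2]{BR08} and \citet[Lemma 1]{RBWJ19}. If $\bU$ is PRDS and $\tau\ge0$ is a decreasing Borel function, then, with $0/0=0$,
\begin{equation}\label{eq:BR}
\E\big[\id_{\{U_i\le\tau(\bU)\}}/\tau(\bU)\big]\le1,\qquad i\in[K].
\end{equation}

Finally, we verify the properties of $S^\omega$ stated in Section \ref{s3}. With $N(t)=\sum_i\omega_i\id_{\{p_i\le t\}}$, we have $S^\omega(\bp)=\min_{0<t\le1}t/N(t)$. Take $\bp=\bV^{\cB}$. As $t$ decreases from $1$, the process $N(t)/t$ is a martingale that starts at $1$, has no upward jumps, and is eventually $0$. Optional stopping shows that it reaches $1/\epsilon$ with probability $\epsilon$. Thus $S^\omega$ is block-balanced. Next, $\tau(\bp)=\max\{t\in[0,1]:t\le\epsilon N(t)\}$ is decreasing in $\bp$, and
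$$\id_{\{S^\omega(\bp)\le\epsilon\}}\le\epsilon\sum_i\omega_i\id_{\{p_i\le\tau(\bp)\}}/\tau(\bp).$$
Validity under PRDS follows from \eqref{eq:BR}.

\subsection{Proof of Theorem \ref{th:1} (i)}

\emph{Sufficiency.} Convex combinations of independent standard Cauchy variables are standard Cauchy, so $M_{\cC,K}$ is block-balanced. For $L_K$ we use Gaussian polar coordinates, as in the related identities of \cite{DX16} and \cite{PM16}. Put $\Theta_j=\pi V_j/2$. For a bounded continuous function $f$, let
$$
g(x_1,\dots,x_n)=\E\left[f\left(\frac{\sum_jx_j^{-1}\sec^2\Theta_j}{\sum_jx_j^{-1}\csc^2\Theta_j}\right)\right].
$$
The variables $N_j=\sqrt{2E_j}\cos\Theta_j$ and $N_j'=\sqrt{2E_j}\sin\Theta_j$ are iid half-normal, and $\E[e^{-s/N_1^2}]=e^{-\sqrt{2s}}$. Hence $\sum_jt_j^{-1}N_j^{-2}$ and $\sum_jt_j^{-1}(N_j')^{-2}$ are independent, and both are distributed as the same multiple of $N_1^{-2}$. Their ratio is distributed as $(N_1'/N_1)^2=\tan^2\Theta_1$. This means that
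$$\E[g(t_1E_1,\dots,t_nE_n)]=\E[f(\tan^2\Theta_1)]\quad\text{for all }t_1,\dots,t_n>0.$$
By Lemma \ref{lem:lap}, $g$ equals this constant. Taking $x_j=1/|B_j|$ gives $L_K(\bV^{\cB})\laweq U$.

We prove \emph{necessity} in five steps.

\medskip\noindent\emph{Step 1: Reduction to a ratio of two sums.}
We may assume that $\phi$ is increasing, with range $(l,r)$. For $q\in(0,1)$, as $K\to\infty$ in $\cK$,
$$
K\big(\phi(M_{\phi,w,K}(p,q,\dots,q))-\phi(q)\big)\to\frac{w(p)(\phi(p)-\phi(q))}{w(q)}.
$$
The left side is increasing in $p$. Therefore $w\cdot(\phi-t)$ is increasing for every $t\in(l,r)$. Define
$$
a=\begin{cases}w\cdot(r-\phi),&r<\infty,\\ w,&r=\infty,\end{cases}
\qquad
b=\begin{cases}w\cdot(\phi-l),&l>-\infty,\\ w,&l=-\infty.\end{cases}
$$
Let $t$ tend to $r$ and to $l$, dividing by $|t|$ if the endpoint is infinite. This shows that $a$ is decreasing and $b$ is increasing.

Suppose first that $(l,r)=\R$. Then $w$ is constant, and the mean of $K$ independent copies of $\phi(U)$ has the law of $\phi(U)$ for all $K\in\cK$. Since $\sum_{\cK}1/K=\infty$, the set $\cK$ is not contained in the powers of one integer. It thus contains $K_1,K_2\ge2$ with $\log K_1/\log K_2$ irrational. By \cite{RR70}, a non-degenerate law preserved by the sample mean for two such sample sizes is a Cauchy law with some location and scale. Hence $M_{\phi,w,K}=M_{\cC,K}$ for all $K$.

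From now on, $(l,r)\ne\R$. Then $a$ and $b$ are positive and continuous, $b/a$ is an increasing homeomorphism from $(0,1)$ onto $(0,\infty)$, and
\begin{equation}\label{eq:ratio}
M_{\phi,w,K}(\bp)=(b/a)^{-1}\left(\frac{\sum_ib(p_i)}{\sum_ia(p_i)}\right).
\end{equation}
Multiplying $a$ or $b$ by a positive constant does not change the right side.

\medskip\noindent\emph{Step 2: All positive combinations of $a(U)$ and $b(U)$ have the same law up to scale.}
Write $A=a(U)$ and $B=b(U)$. For $x,y>0$, let
$$
\Lambda(x,y)=\E[e^{-xA-yB}],\qquad m(x,y)=\E\left[\frac{xA}{xA+yB}\right].
$$
Fix $x,y$, and set $\ell(s)=\Lambda(sx,sy)$ and $k(s)=\E[xAe^{-s(xA+yB)}]$. The function $\ell$ is a decreasing diffeomorphism from $(0,\infty)$ onto $(0,1)$. Hence $g(\ell(s))=-k(s)/\ell'(s)$ defines a continuous function $g:(0,1)\to(0,1)$. By IC-balance and \eqref{eq:ratio}, $\sum_ib(V_i)/\sum_ia(V_i)\laweq B/A$ for $K\in\cK$. Using $1/z=\int_0^\infty e^{-sz}\d s$, we get
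$$
m(x,y)=\E\left[\frac{\sum_ixa(V_i)}{\sum_i(xa(V_i)+yb(V_i))}\right]=K\int_0^\infty k(s)\ell(s)^{K-1}\d s=K\int_0^1g(u)u^{K-1}\d u.
$$
So $g-m(x,y)$ is orthogonal to $u^{K-1}$ for all $K\in\cK$. These powers span a dense subspace of $L^2(0,1)$ by M\"untz's theorem, and hence $g\equiv m(x,y)$. At $s=1$, this reads
\begin{equation}\label{eq:pde}
(1-m)\,x\,\partial_x\Lambda=m\,y\,\partial_y\Lambda.
\end{equation}
The function $m$ is continuous and depends only on $y/x$. Define
$$H(x,y)=x\exp\left(\int_1^{y/x}\frac{1-m(1,t)}{t}\d t\right).$$
For $c>0$, the curve $(x(t),y(t))=(c,ct)/H(1,t)$ satisfies $tx'/x=-(1-m)$ and $ty'/y=m$. By \eqref{eq:pde}, $\Lambda$ is constant along it. For $c=sH(x,y)$, the curve passes through $(c,c)$ and $(sx,sy)$. As $s>0$ is arbitrary, we obtain $xA+yB\laweq H(x,y)(A+B)$.

The essential infimum of $xA+yB$ is
$$h(x,y)=\inf_{p\in(0,1)}\big(xa(p)+yb(p)\big)\ge\min\{xa(1/2),yb(1/2)\}>0.$$
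Consequently, there is a random variable $Z$ with essential infimum $1$ such that
\begin{equation}\label{eq:type}
xA+yB\laweq h(x,y)Z,\qquad x,y>0.
\end{equation}
Taking $x=1$ and $y\downarrow0$ gives $A\laweq(\inf a)Z$, so $\inf a>0$. Likewise, $B\laweq(\inf b)Z$ and $\inf b>0$. We rescale so that $\inf a=\inf b=1$. Then \eqref{eq:type} holds with the rescaled $h$, and $A\laweq B\laweq Z$. It follows that $b$ is the quantile function of $Z$ and that $a(p)=b(1-p)$. Since $b/a$ is unbounded, $a(0+)=b(1-)=\infty$. In particular, the infimum defining $h$ is attained.

\medskip\noindent\emph{Step 3: The tails determine $h$.}
Let $T(z)=\p(Z>z)$. Since $\min\{A,B\}\le b(1/2)$, it follows from \eqref{eq:type} that for fixed $x,y>0$ and $\delta\in(0,1)$, and all large $z$,
\begin{equation}\label{eq:tail}
T(z/x)+T(z/y)\le T\big(z/h(x,y)\big)\le T\big((1-\delta)z/x\big)+T\big((1-\delta)z/y\big).
\end{equation}
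Put $c_1=1$ and $c_{n+1}=h(c_n,1)\ge c_n+1$. By induction on $n$, for every $\delta\in(0,1)$ and all large $z$,
$$nT(z)\le T(z/c_n)\le nT((1-\delta)z).$$
Note that $a(p)\le z$ is equivalent to $T(z)\le p$. Use the first inequality at $z=c_na(p)$ and the second at $z=a(p/n)/(1-\delta)$. For small $p$, this gives $(1-\delta)c_na(p)\le a(p/n)\le c_na(p)$. Thus
$$a(p/n)/a(p)\to c_n\quad\text{as }p\downarrow0.$$
The increasing sequence $(c_n)$ is therefore completely multiplicative, so $c_n=n^\kappa$ for some $\kappa$. Here $\kappa\ge1$, since $c_2\ge2$. We deduce that $a(tp)/a(p)\to t^{-\kappa}$ for rational $t>0$, and then for all $t>0$ by monotonicity.

Thus $a$ is regularly varying at $0$ with index $-\kappa$, and its generalized inverse $T$ is regularly varying at infinity with index $-1/\kappa$ \citep[Theorem 1.5.12]{BGT}. Divide \eqref{eq:tail} by $T(z)$, let $z\to\infty$, and then let $\delta\downarrow0$. The result is
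$$h(x,y)=(x^{1/\kappa}+y^{1/\kappa})^\kappa.$$

If $\kappa=1$, then $h(1,1)=2$, so $a(p)=b(p)=1$ for some $p$. In that case $\p(Z=1)=\p(B=1)\ge p>0$, while also $\p(Z=1)=\p(A+B=2)\le\p(B/A=1)=0$. This is impossible, and hence $\lambda:=\kappa-1>0$.

\medskip\noindent\emph{Step 4: The function $h$ determines the curve $(a,b)$.}
For $\sigma\in(0,\pi/2)$, take $(x,y)=(\sin^{2\kappa}\sigma,\cos^{2\kappa}\sigma)$, so that $h(x,y)=1$. Let $p$ attain the infimum defining $h(x,y)$. The linear function with coefficients $(a(p),b(p))$ dominates $h$ and agrees with it at $(x,y)$. Therefore
$$(a(p),b(p))=\nabla h(x,y)=\big((\sin\sigma)^{-2\lambda},(\cos\sigma)^{-2\lambda}\big).$$
In particular $b(p)/a(p)=\tan^{2\lambda}\sigma$, so every $p\in(0,1)$ arises from exactly one $\sigma$. We obtain an increasing homeomorphism $\theta:(0,1)\to(0,\pi/2)$ with $a=(\sin\theta)^{-2\lambda}$ and $b=(\cos\theta)^{-2\lambda}$. With $\Theta=\theta(U)$, identity \eqref{eq:type} becomes
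\begin{equation}\label{eq:D}
D(\sigma,\Theta)\laweq Z\ \text{ for all $\sigma$},\qquad\text{where } D(\sigma,t)=\frac{\sin^{2\kappa}\sigma}{\sin^{2\lambda}t}+\frac{\cos^{2\kappa}\sigma}{\cos^{2\lambda}t}.
\end{equation}

\medskip\noindent\emph{Step 5: The law of $Z$ near $1$ determines $\theta$ and $\kappa$.}
The function $D(\sigma,t)$ is strictly convex in $\sin^2t$, with its minimum at $t=\sigma$. Locally uniformly in $\sigma$,
$$D(\sigma,t)=1+2\lambda\kappa(t-\sigma)^2+O(|t-\sigma|^3).$$
Let $\rho(u)=\p(Z\le1+2\lambda\kappa u^2)$. Fix $\delta\in(0,1)$ and a compact interval $I\subset(0,\pi/2)$ of length $|I|>0$. By \eqref{eq:D}, for all small $u>0$ and all $\sigma\in I$,
$$\p\big(|\Theta-\sigma|\le(1-\delta)u\big)\le\rho(u)\le\p\big(|\Theta-\sigma|\le(1+\delta)u\big).$$
Since $\Theta$ has no atoms, Fubini's theorem gives $(2u)^{-1}\int_I\p(|\Theta-\sigma|\le u)\d\sigma\to\p(\Theta\in I)$ as $u\downarrow0$. Integrating the last display over $I$ and using that $\delta$ is arbitrary, we find
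$$\lim_{u\downarrow0}\frac{\rho(u)}{2u}=\frac{\p(\Theta\in I)}{|I|}.$$
The left side does not depend on $I$. Hence $\Theta$ is uniform on $(0,\pi/2)$, that is, $\theta(p)=\pi p/2$.

Now $a(p)=(\sin(\pi p/2))^{-2\lambda}$ is regularly varying at $0$ with index $-2\lambda$. By Step 3, this index is $-\kappa=-\lambda-1$. So $\lambda=1$, and \eqref{eq:ratio} is the function $L_K$ in \eqref{eq:levy}. \qed

\subsection{Proof of Theorem \ref{th:1} (ii)}

We know that (d) implies (a) and (c), and that (c) implies (b). Assume (a) or (b). For $\bp\in(0,1)^K$, let $Q_{\bp}(u)=p_{(\lceil Ku\rceil)}$, $u\in(0,1]$. Given also $\bp'\in(0,1)^N$, replicate both vectors to length $KN$ and sort them. This shows that
\begin{equation}\label{eq:mono}
Q_{\bp}\le Q_{\bp'}\quad\Longrightarrow\quad F_K(\bp)\le F_N(\bp').
\end{equation}

Suppose that $\epsilon:=F_K(\bp)<\beta<S_K(\bp)$ for some $K$, $\bp$ and $\beta$. Then
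$$Q_{\bp}(u)\ge S_K(\bp)\lceil Ku\rceil/K\ge\beta u+(S_K(\bp)-\beta)/K.$$
For $\bV_N=(V_1,\dots,V_N)$, almost surely $Q_{\beta\bV_N}(u)\to\beta u$ uniformly in $u$. By \eqref{eq:mono}, $\p(F_N(\beta\bV_N)\le\epsilon)\to1$ as $N\to\infty$. This contradicts Lemma \ref{lem:scale} for large $N\in\cK$. Hence $F_K\ge S_K$ for all $K$.

For $N\in\cK$, both $F_N(\bV_N)$ and $S_N(\bV_N)$ are uniform, so $F_N=S_N$ almost everywhere. Every point can be approached from above by points of equality. As $F_N$ is increasing and $S_N$ is continuous, $F_N=S_N$ everywhere.

Finally, let $K$ be arbitrary. For $N\in\cK$ with $N\ge K$, put $p_j'=Q_{\bp}(j/N)$, $j\in[N]$. Then $Q_{\bp}\le Q_{\bp'}$ and $p'_{\lfloor Ni/K\rfloor}\le p_{(i)}$. Thus
$$F_K(\bp)\le S_N(\bp')\le\min_{i\in[K]}\frac{Np_{(i)}}{\lfloor Ni/K\rfloor},$$
and the right side tends to $S_K(\bp)$ as $N\to\infty$. \qed

\subsection{Proof of Proposition \ref{pr:1} and of the claim in Example \ref{ex:1}}\label{sec:ex}

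Let $\epsilon'<\epsilon$. Multiplication by $\epsilon'/\epsilon$ maps the uniform law on $(0,\epsilon]$ to that on $(0,\epsilon']$, and maps $(\epsilon,1)$ into $(\epsilon',1)$. Since $F$ is censored, $r_n$ is the same at the two levels. Also $r_0=0$. We have
$$
\p(F(\bV)\le\epsilon)-\epsilon=\sum_{n=1}^K\Big(r_n-\frac nK\Big)\binom Kn\epsilon^n(1-\epsilon)^{K-n},
$$
and the polynomials $\epsilon^n(1-\epsilon)^{K-n}$ are linearly independent. This proves Proposition \ref{pr:1}.

For $G_3$, write $d=d_2=1-1/\sqrt3$ and $t=(3-\sqrt3)/2\in(0,1)$. Then
\begin{equation}\label{eq:dt}
1/d+t=3\qquad\text{and}\qquad(1-t)/d+t=3/2.
\end{equation}
Let $\tau_i=\epsilon d_{n_i+1}$, where $n_i=\#\{j\ne i:p_j\le\epsilon\}$. Let $\tau_i'=\epsilon$ if $\min_{j\ne i}p_j\le d\epsilon$, and $\tau_i'=\tau_i$ otherwise. These are decreasing functions of $\bp$. By \eqref{eq:BR}, the function
$$
\frac\epsilon3\sum_{i=1}^3\left((1-t)\frac{\id_{\{p_i\le\tau_i\}}}{\tau_i}+t\frac{\id_{\{p_i\le\tau_i'\}}}{\tau_i'}\right)
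$$
has expectation at most $\epsilon$ under PRDS. It suffices to check that it equals $1$ on $\{G_3\le\epsilon\}$. This is clear if exactly one or all three p-values are at most $\epsilon$. If exactly two are, then one or both of them are at most $d\epsilon$, and these two cases are the two identities in \eqref{eq:dt}. \qed

\subsection{Proof of Theorem \ref{th:2}}

The ``if'' statements follow from Section \ref{sec:aux}. For the converses, fix $\epsilon$ and let $R=\{F\le\epsilon\}$. In both (i) and (ii), inequality \eqref{eq:scale} holds for the finest partition and for all partitions into two blocks.

\medskip\noindent\emph{Step 1: Two blocks.}
For $\emptyset\ne B\subsetneq[K]$ and $y\in(\epsilon,1)$, let
$$h_B(y)=\sup\{x\in(0,\epsilon]:x\id_B+y\id_{B^c}\in R\},\qquad\sup\emptyset=0.$$
This is decreasing in $y$ and increasing in $B$. Since $F$ is normalized, for $\cB=\{B,B^c\}$ and $\beta\in[\epsilon,1]$,
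$$
\beta^2\,\p(\beta\bV^{\cB}\in R)=\epsilon^2+\int_\epsilon^\beta\big(h_B(y)+h_{B^c}(y)\big)\d y.
$$
The right side is concave in $\beta$, and it equals $\epsilon\beta$ at $\beta=\epsilon$ and at $\beta=1$. It is at most $\epsilon\beta$ by \eqref{eq:scale}, so it equals $\epsilon\beta$ throughout. Thus $h_B+h_{B^c}\equiv\epsilon$, and both decreasing summands are constant.

Write $h_B\equiv\epsilon\,\omega(B)$, and set $\omega(\emptyset)=0$ and $\omega([K])=1$. The set function $\omega$ is increasing, and $\omega(B)+\omega(B^c)=1$. As $R$ is a decreasing set, it contains
$$R_\omega=\Big\{\bp:\max_{i\in B}p_i<\epsilon\,\omega(B)\text{ for some }B\ne\emptyset\Big\}.$$

\medskip\noindent\emph{Step 2: A cyclic argument.}
By \eqref{eq:scale} for the finest partition, $(0,\beta)^K\setminus R_\omega$ has volume at least $\beta^{K-1}(\beta-\epsilon)$. Each of its points has a component in $[\epsilon,\beta)$. As $\beta\downarrow\epsilon$, its volume is therefore $(\beta-\epsilon)\epsilon^{K-1}\sum_i\gamma_i+O((\beta-\epsilon)^2)$, where
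$$\gamma_i=\p\Big(\max_{j\in B}V_j>\omega(B)\text{ for all }\emptyset\ne B\subseteq[K]\setminus\{i\}\Big).$$
Hence $\sum_i\gamma_i\ge1$.

We now argue on a circle, as in proofs of the ballot theorem \citep{T67}. Let $X_1,\dots,X_K$ be iid uniform on $\R/\mathbb Z$, and let $d_{ij}\in[0,1)$ be the forward distance from $X_i$ to $X_j$. Then $\gamma_i$ is the probability of
$$D_i=\Big\{\max_{j\in B}d_{ij}>\omega(B)\text{ for all }\emptyset\ne B\subseteq[K]\setminus\{i\}\Big\}.$$
Suppose that the points are distinct and that $D_i$ and $D_j$ both occur, with $i\ne j$. Let $B$ index the points on the forward arc $(X_i,X_j]$. Then $1=d_{ij}+d_{ji}>\omega(B)+\omega(B^c)=1$, which is absurd. So the events $D_i$ are almost surely disjoint. Since $\sum_i\gamma_i\ge1$, almost surely one of them occurs.

\medskip\noindent\emph{Step 3: Additivity of $\omega$.}
Partition $[K]$ into nonempty sets $B_1,B_2,B_3$, with indices taken modulo $3$. Suppose that $s=\sum_k\omega(B_k)\ne1$. If $s<1$, put $x_k=\omega(B_k)+(1-s)/3$. If $s>1$, put $x_k=\omega(B_k)/s$; this is positive because $\omega(B_{k+1})+\omega(B_{k+2})\le1$. In both cases the $x_k$ are positive and sum to $1$.

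For small $\delta>0$, consider the event that $X_i$ is within $\delta$ of $x_1+\dots+x_k$ for all $i\in B_k$ and $k=1,2,3$. It has positive probability. On this event, if $D_i$ occurs for some $i\in B_k$, then the sets $B=B_{k+1}$ and $B=B_k^c$ give
$$x_{k+1}+2\delta>\omega(B_{k+1})\qquad\text{and}\qquad1-x_k+2\delta>1-\omega(B_k).$$
For small $\delta$, the first inequality fails if $s>1$, and the second fails if $s<1$. This contradicts Step 2. Hence $s=1$, and $\omega(B_1\cup B_2)=1-\omega(B_3)=\omega(B_1)+\omega(B_2)$. So $\omega$ is given by a probability vector, and $R_\omega=\{S^\omega<\epsilon\}$.

\medskip\noindent\emph{Step 4: Conclusion.}
The set $R_\omega\subseteq R$ has volume $\epsilon$, and $R$ has volume at most $\epsilon$. If some $\bp\in R$ had $S^\omega(\bp)>\epsilon$, then a small box below $\bp$ would lie in $R\setminus R_\omega$, which is impossible. This proves \eqref{eq:sand}.

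By the definition of $h_B$, the vector $\omega$ does not depend on $\epsilon$ if $F$ is homogeneous, and it has equal components if $F$ is symmetric. In these cases \eqref{eq:sand} holds at all levels with the same $\omega$, and so $F=S^\omega$. \qed

\subsection{Proof of Theorem \ref{th:3}}

(i) Since $Y$ has no atom in $[0,\infty)$, a positive combination of the $Y_j$ is almost surely nonzero. Hence $\E[\sgn(\sum_jk_jY_j)]$ is continuous and scale-invariant in $(k_1,\dots,k_n)\in(0,\infty)^n$. By Lemma \ref{lem:lap}, \eqref{eq:sign} is equivalent to
\begin{equation}\label{eq:gn}
g_n(\mathbf x):=\E\Big[\sgn\Big(\sum_{j=1}^ne^{x_j}E_jY_j\Big)\Big]=2\epsilon-1\quad\text{for all $n\in\N$ and $\mathbf x\in\R^n$}.
\end{equation}
For fixed nonzero $y_1,\dots,y_n$, the Fourier inversion formula gives
$$
\E\Big[\sgn\Big(\sum_je^{x_j}E_jy_j\Big)\Big]=\frac2\pi\int_\R\im\prod_j\frac1{1-\ii e^{s+x_j}y_j}\d s.
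$$
Differentiating in $x_j$ replaces the $j$-th factor by $\chi(e^{s+x_j}y_j)$, where $\chi(z)=\ii z/(1-\ii z)^2$. All factors have modulus at most $1$, and $\int_\R|\chi(e^sy)|\d s=\pi/2$ for $y\ne0$. So the mixed derivatives in distinct variables are bounded by $1$, uniformly in the $y_j$. We may therefore differentiate under the expectation, and get
\begin{equation}\label{eq:mixed}
\partial_1\cdots\partial_ng_n(\mathbf x)=\frac2\pi\im\int_\R\prod_jf(s+x_j)\d s,\qquad f(s)=\E[\chi(e^sY)].
\end{equation}
The function $f$ is bounded, continuous and integrable.

We claim that \eqref{eq:gn} holds if and only if \eqref{eq:mixed} vanishes identically for all $n\ge2$. One direction is clear. For the other, note that $g_1\equiv2\epsilon-1$, and assume that $g_{n-1}\equiv2\epsilon-1$. The alternating sum of $g_n-(2\epsilon-1)$ over the vertices of a box $\prod_j[x_j',x_j]$ is zero. Let $x_1',\dots,x_n'$ tend to $-\infty$ one after another. By the induction hypothesis, every term with a primed coordinate tends to $0$. What remains is $g_n(\mathbf x)=2\epsilon-1$, as claimed.

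The vanishing of \eqref{eq:mixed} says that $f$ and $\bar f$ have the same autocorrelations of every order, and we treat these by Fourier transforms, as in \cite{AK62}. Write $\widehat f(t)=\int_\R f(s)e^{-\ii ts}\d s$. Setting $x_1=0$ and transforming in $x_2,\dots,x_n$, we see that \eqref{eq:sign} is equivalent to
\begin{equation}\label{eq:prod}
\prod_{j=1}^n\widehat f(t_j)=\prod_{j=1}^n\widehat{\bar f}(t_j)\quad\text{whenever $n\ge2$ and $t_1+\dots+t_n=0$}.
\end{equation}
Let $m_\pm(t)=\E[|Y|^{\ii t}\id_{\{\pm Y>0\}}]$. The beta integral
$$\int_0^\infty\frac{zu^{-\ii t}}{(1+zu)^2}\d u=\frac{\pi t}{\sinh\pi t}\,z^{\ii t},\qquad z\in\mathbb C\setminus(-\infty,0],$$
applied with $z=\mp\ii Y$, gives
$$
\widehat f(t)=-\frac{\pi t}{\sinh\pi t}\,\mu(t),\qquad\widehat{\bar f}(t)=-\frac{\pi t}{\sinh\pi t}\,\nu(t),
$$
where $\mu=e^{\pi t/2}m_++e^{-\pi t/2}m_-$ and $\nu=e^{-\pi t/2}m_++e^{\pi t/2}m_-$. Both are continuous and equal to $1$ at $0$.

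Suppose that \eqref{eq:prod} holds. The cases $n=2,3$ show that $\log(\mu/\nu)$ is additive near $0$, so that
\begin{equation}\label{eq:char}
\mu(t)=e^{ct}\nu(t)
\end{equation}
near $0$ for some $c\in\mathbb C$. Taking $t_1=t$ and $t_2=\dots=t_n=-t/(n-1)$ with $n$ large extends \eqref{eq:char} to all $t\in\R$. Conversely, \eqref{eq:char} on $\R$ implies \eqref{eq:prod}. Finally, \eqref{eq:char} can be rewritten as
$$m_+(t)\sinh\big((\pi-c)t/2\big)=m_-(t)\sinh\big((\pi+c)t/2\big).$$
Dividing by $t$ and letting $t\to0$ forces $c=\pi(2\epsilon-1)$. With this value, the identity is \eqref{eq:mellin}.

\medskip
(ii) The inequality $M_{\psi,K}(\bV^{\cB})<\epsilon$ is equivalent to $\sum_j|B_j|\,\psi(V_j,\epsilon)>0$. The variable $\psi(U,\epsilon)$ has no atoms and is positive with probability $\epsilon$. Apply (i) at each level.

\medskip
(iii) The function $\E[\cC(\cC^{-1}(\epsilon)-y/\xi)]$ is jointly continuous and strictly increasing in $\epsilon$. As a function of $y$, it decreases strictly from $1$ to $0$ and equals $\epsilon$ at $y=0$. So $\psi_\xi$ is a score. The same function is the survival function of $\xi(C+\cC^{-1}(\epsilon))$, where $C$ is standard Cauchy and independent of $\xi$. Thus
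$$\psi_\xi(U,\epsilon)\laweq\xi\big(C+\cC^{-1}(\epsilon)\big).$$
Conditioning on the copies of $\xi$ and using Cauchy stability gives \eqref{eq:sign}, and hence block balance.

Scaling $\xi$ scales the score and leaves the means unchanged. Conversely, suppose that $\xi$ and $\xi'$ give the same family. Evaluate the means at $j$ copies of $p<1/2$ and $k$ copies of $q>1/2$, for all $j,k$, and compare the values with $1/2$. This shows that the ratio $\psi(p,1/2)/\psi(q,1/2)$ is the same for both scores. So $\psi_\xi(\cdot,1/2)=c\,\psi_{\xi'}(\cdot,1/2)$ for some $c>0$, and $\xi|C|\laweq c\,\xi'|C|$. Since $\E[|C|^{\ii t}]=1/\cosh(\pi t/2)$ has no zeros, $\xi\laweq c\,\xi'$. \qed

\begin{example}[Equal weights do not suffice in Theorem \ref{th:3} (i)]\label{ex:2}
Let $\epsilon\ne1/2$, $c=\cC^{-1}(\epsilon)$ and $\zeta=1-\ii c$. The characteristic function of $C+c$ is $\varphi_0(t)=e^{-\zeta t}$ for $t\ge0$. For a positive integer multiple $t_0$ of $2\pi/|c|$, define
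$$
\varphi(t)=\begin{cases}\varphi_0(t),&0\le t\le t_0,\\ e^{-t_0},&t_0\le t\le2t_0,\\ \varphi_0(t/2),&t\ge2t_0,\end{cases}
\qquad\varphi(-t)=\overline{\varphi(t)}.
$$
The difference $\Delta=\varphi-\varphi_0$ is continuous and piecewise smooth. Its $L^1$ norm and the total variation of $\Delta'$ tend to $0$ as $t_0\to\infty$. Its inverse Fourier transform is thus real and bounded by $o(1)/(1+y^2)$. For large $t_0$, it follows that $\varphi$ is the characteristic function of a variable $Y$ with a density.

The integral $\int_0^\infty\im(\varphi(t)^K)\d t/t$ is the same for $\varphi$ as for $\varphi_0$. By inversion, $\p(Y_1+\dots+Y_K>0)=\epsilon$ for every $K$. Suppose that \eqref{eq:sign} held, and hence held for all positive real weights. Apply it to $Y_1+\lambda(Y_2+\dots+Y_{n+1})/n$. The average converges in law to $C+c$ as $n\to\infty$, so
$$\im\int_0^\infty\Delta(t)e^{-\lambda\zeta t}\frac{\d t}t=0\quad\text{for all }\lambda>0.$$
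However, $\Delta=0$ on $[0,t_0]$ and $\Delta(t_0+u)\sim e^{-t_0}\zeta u$ as $u\downarrow0$. As $\lambda\to\infty$, the integral is therefore asymptotic to $e^{-t_0-\lambda\zeta t_0}/(t_0\zeta\lambda^2)$. Its argument rotates because $c\ne0$, which is a contradiction.
\end{example}

\subsection{Proof of Proposition \ref{pr:2}}

The test rejects when $\sum_i\eta(p_i)>0$, where $\eta(p)$ is the summand in the statement for $p<\epsilon$, and $\eta(p)=-1$ for $p\ge\epsilon$. Let $Y=\eta(U)$ and $\vartheta=\pi\epsilon/(1-\epsilon)\in(0,\pi)$. Given $Y>0$, the variable $Y$ is distributed as $W^{1-\epsilon}$, where $W=\sin(\vartheta U)/\sin(\vartheta(1-U))$. A change of variables gives the density of $W$, and Euler's classical integral yields
$$
\E[W^{\ii s}]=\frac{\sin\vartheta}\vartheta\int_0^\infty\frac{x^{\ii s}}{x^2+2x\cos\vartheta+1}\d x=\frac{\pi\sinh(\vartheta s)}{\vartheta\sinh(\pi s)}.
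$$
With $s=(1-\epsilon)t$, we get
$$
\E\big[|Y|^{\ii t}\id_{\{Y>0\}}\big]=(1-\epsilon)\frac{\sinh(\pi\epsilon t)}{\sinh(\pi(1-\epsilon)t)},\qquad\E\big[|Y|^{\ii t}\id_{\{Y<0\}}\big]=1-\epsilon.
$$
Hence \eqref{eq:mellin} holds, and the claim follows from Theorem \ref{th:3} (i). \qed

\end{document}
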